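\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{float}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\n}{\mathfrak n}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\sch}[1]{\langle #1\rangle}

\begin{document}

\title[Rank 2 and fixed height]
{On root multiplicities of hyperbolic Kac--Moody algebras: rank 2 and fixed height}
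\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the multiplicity of a root depends on its norm in the symmetric
hyperbolic Kac--Moody algebras of rank 2. We prove that, among the roots of a
given height, the multiplicity is a decreasing function of the norm, strictly so
except in height 4. In particular the positive nilpotent subalgebra has the
character of a $\GL_2$-module, and we determine which simple modules occur.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article deals with the hyperbolic Kac--Moody algebra $\cH(a)$ with Cartan
matrix $\left(\begin{smallmatrix}2&-a\\-a&2\end{smallmatrix}\right)$, $a\ge3$,
and with the relation between the length of a root and its multiplicity. Kang and
Melville \cite{KM} made a number of observations on this relation, see also
\cite[\S4]{CFL}. Multiplicities tend to grow as the norm $(\beta|\beta)$
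decreases, but they do not do so monotonically. For instance, in $\cH(24)$ the
root $12\alpha_1+\alpha_2$ has norm $-286$ and multiplicity $1$, while
$3\alpha_1+2\alpha_2$ has norm $-262$ and multiplicity $2$. These two roots have
different heights. We formulate the problem at fixed height as follows.

\begin{question}\label{question}
Let $\beta,\beta'$ be positive roots of $\cH(a)$ of the same height, with
$(\beta|\beta)<(\beta'|\beta')$. Is it true that $\mult\beta\ge\mult\beta'$?
\end{question}

Write $(m,n)$ for $m\alpha_1+n\alpha_2$. At fixed height the norm grows with
$|m-n|$, so the question is whether
\begin{equation}\label{eq:main}
\mult(m,n)\ge\mult(m+1,n-1)\qquad\text{for all } m\ge n .
\end{equation}
Two cases are classical. If $2m+1\ge an$, then \eqref{eq:main} follows from the
unimodality of the $\alpha_1$- and $\alpha_2$-strings
\cite[Proposition 3.6]{K}. If $m<a$, then both sides are dimensions in the free
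Lie algebra on two generators, on which $\GL_2$ acts. This leaves essentially the
whole interior of the fundamental chamber where, as far as we know,
\eqref{eq:main} was open for every $a$. We give a positive answer for all $a$.
Namely, we prove that
\begin{itemize}
\item the positive imaginary root spaces have the character of a direct sum of
two free Lie algebras generated by $\GL_2$-modules, in Corollary \ref{cor:free},
and
\item the inequality \eqref{eq:main} holds, and is strict for every positive root
$(m,n)\ne(2,2)$, in Theorem \ref{thm:main}.
\end{itemize}

\medbreak

Let $\n_+$ be the sum of the positive root spaces. Theorem \ref{thm:main} can be
restated as follows:
\begin{center}
{\it $\n_+$ has the character of a $\GL_2$-module whose highest weights are\\
exactly the positive roots $(m,n)\neq(2,2)$ with $m\ge n$.}
\end{center}
This is the analogue for $\cH(a)$ of Klyachko's theorem \cite{Kl} on the
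constituents of the free Lie algebra, whose two-generator case is recovered by
letting $a\to\infty$. However, the action of $\GL_2$ on the free Lie algebra does
not descend to $\n_+$, because the span of the two Serre relations is not stable.
The theorem implies the corresponding inequalities for the Kostant partition
function and for the weights of $L(\rho)$, see Corollary \ref{cor:kostant}.

\medbreak

Several expressions for these multiplicities are available: the formula of Berman
and Moody \cite{BM}, its explicit form for $\cH(a)$ in \cite{KM}, and the signed
count of Dyck paths by Kang, Lee and Lee \cite{KLL}. They all involve
cancellations. Accurate upper bounds are given in \cite{KLL} and by Tingley
\cite{T}; in rank 3, Frenkel's upper bound for $A_1^{++}$ was recently proved by
Legros \cite{L}, who also makes use of monotonicity along real root strings.
These results do not compare the two sides of \eqref{eq:main}, which can be very
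close: already in the free Lie algebra, their ratio at $m=n$ tends to $1$.

We remark that we never estimate a multiplicity. Instead we divide the imaginary
part of the denominator by that of a free Lie algebra, as in Lazard elimination
\cite{R}, and prove that the generators which remain form a $\GL_2$-character.
The latter is an induction in the spirit of Golod and Shafarevich \cite{GS}. The
main point is to select the eliminated generators by their height modulo $a+2$.
This choice is invariant under the Weyl group, so the induction can be run inside
the fundamental chamber.

\medbreak

The article is organized as follows. In \S\ref{sec:pre} we recall the root system
of $\cH(a)$ and some facts on characters of $\GL_2$. In \S\ref{sec:denominator}
we expand the imaginary part of the denominator, using a bijection of
Bousquet-M\'elou and Eriksson \cite{BE}, and introduce the series $P$ of
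remaining generators. In \S\ref{sec:criteria} we obtain two criteria that reduce
the positivity of $P$ to roots of small height. We apply them in
\S\ref{sec:positivity}, first for $a\ge4$ and then for $a=3$, where a short table
computed by hand is needed. Finally, in \S\ref{sec:height} we add the real roots
and answer Question \ref{question}.

\section{Preliminaries}\label{sec:pre}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. We fix an integer $a\ge3$ and
set $\gamma=\frac12(a+\sqrt{a^2-4})$. Thus $\gamma$ is irrational,
$\gamma+\gamma^{-1}=a$ and $a-1<\gamma<a$. Also $\gamma>2.6$, and $\gamma>3.7$ if
$a\ge4$.

\begin{notation}
For $\beta=(m,n)\in\Z^2$ we set $|\beta|=m+n$, $\kappa(\beta)=m-n$ and
$e^\beta=x^my^n$. We put $\eta=(1,-1)$. The coefficient of $e^\beta$ in
$f\in\Z[[x,y]]$ is denoted by $f(\beta)$; it is zero when $\beta\notin\N_0^2$.
\end{notation}

\subsection{The root system}
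We refer to \cite{K} for Kac--Moody algebras. Set
\begin{equation}\label{eq:Q}
Q(\beta)=-\tfrac12(\beta|\beta)=amn-m^2-n^2
=\tfrac14\big((a-2)|\beta|^2-(a+2)\kappa(\beta)^2\big),
\end{equation}
so that
\begin{equation}\label{eq:Q-eta}
Q(\beta+\eta)=Q(\beta)-(a+2)(\kappa(\beta)+1).
\end{equation}
By \cite[Proposition 5.10]{K}, the positive roots are the nonzero
$\beta\in\N_0^2$ with $Q(\beta)\ge-1$. The real ones are those with
$Q(\beta)=-1$, and the imaginary ones form the set
\[
\cI=\{(m,n)\in\N^2: m<\gamma n,\ n<\gamma m\},
\]
which is closed under addition. Consider the linear maps
\begin{align*}
s(m,n)&=(an-m,n), & \sigma(m,n)&=(n,m), & \tau(m,n)&=(am-n,m).
\end{align*}
Then $\tau=s\sigma$, and the Weyl group is $W=\langle s,\sigma s\sigma\rangle$.
The group $\Gamma=\langle s,\sigma\rangle=W\cup W\sigma$ preserves $Q$, the set
$\cI$ and the multiplicities.

The positive real roots are $r_j=\tau^j(1,0)$ and $\sigma r_j$, $j\in\N_0$, see
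\cite{KM}. The denominator identity \cite[\S10.4]{K} reads
\begin{align}\label{eq:denominator}
\prod_{\beta>0}(1-e^\beta)^{\mult\beta}&=\Theta+\sigma\Theta-1, &
\Theta&=\sum_{j\ge0}(-1)^je^{r_0+\dots+r_{j-1}}.
\end{align}

\subsection{Folding}
We shall move imaginary roots into
\[
\cC=\{(m,n)\in\N^2: n\le m\le an/2\}\subset\cI .
\]

\begin{lemma}\label{lem:fold}
Let $\nu\in\cI$.
\begin{enumerate}
\item The orbit $\Gamma\nu$ meets $\cC$ in a single point $\nu^+$, and
$|\nu^+|\le|\nu|$.
\item If $\kappa(\nu)\ge0$ and $\nu\notin\cC$, then there is $w\in\Gamma$ such
that $w\nu=\nu^+$ and $\ell=-w\eta$ is an element of $\N^2$ with a coordinate
$\ge a+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $\nu$, apply $\sigma$ to the current point $(m,n)$ if $m<n$, and
apply $s$ if $m>an/2$. The two moves alternate; the first one preserves the
height and the second one lowers it. Hence we reach $\cC$. Uniqueness follows
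since each $W$-orbit in $\cI$ has a single point with $2m\le an$ and $2n\le am$
\cite[Proposition 5.2]{K}.

In (2) the first move is $s$, so $w=\tau^js$ or $w=\sigma\tau^js$ for some
$j\ge0$. Now $-s\eta=(a+1,1)$, and $\tau$ maps $\{m\ge n\ge1\}$ to itself without
lowering the first coordinate.
\end{proof}

\begin{lemma}\label{lem:pred}
Let $\mu=(m,n)\in\cC$ with $m\ge a+1$, and set $\mu_i=\mu-(i,1)$ for
$1\le i\le a-1$. Then $\mu_i\in\cI$ and $|\mu|-a\le|\mu_i^+|\le|\mu|-2$.
Moreover, either $\mu_i^+\in\{\mu_i,\sigma\mu_i\}$, or the first coordinate of
$\mu_i^+$ is at least $\frac a2(n-2)+i$.
\end{lemma}

\begin{proof}
Notice that $n\ge3$. The statement is clear if $\mu_i\in\cC$. If $m-i<n-1$, then
$\sigma\mu_i\in\cC$, because
\[
a(m-i)-2(n-1)\ge a(m-a+1)-2(m-1)=(a-2)(m-a-1)\ge0 .
\]
If $m-i>\frac a2(n-1)$, then $s\mu_i=(m',n-1)$, where
$m'=a(n-1)-m+i<\frac a2(n-1)$. From $2m\le an$ we get
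$m'\ge\frac a2(n-2)+i\ge n-1$ and $m'\ge m-a+i$. Thus $s\mu_i\in\cC$ and
$|s\mu_i|\ge|\mu|-a$.
\end{proof}

\subsection{Characters of $\GL_2$}\label{subsec:characters}
Let $f\in\Z[[x,y]]$ be symmetric. We set
\[
f\sch\nu=f(\nu)-f(\nu+\eta),\qquad \nu\in\Z^2,\ \kappa(\nu)\ge0 .
\]
Then $f=\sum_{m\ge n\ge0}f\sch{m,n}\,[m,n]$, where
$[m,n]=x^my^n+x^{m-1}y^{n+1}+\dots+x^ny^m$ is the character of the simple
$\GL_2(\mathbb C)$-module of highest weight $(m,n)$. We say that $f$ is
\emph{positive} if $f\sch\nu\ge0$ for all $\nu$, that is, if $f$ is the character
of a $\GL_2$-module. If $f$ is supported on $\cI$, then $f\sch\nu=0$ for
$\nu\notin\cI$.

Let $f$ be positive with $f(0)=0$. We denote by $\Lie(f)$ the character of the
free Lie algebra on a module with character $f$. Then $\Lie(f)-f$ is positive
and, by the PBW theorem,
\begin{equation}\label{eq:witt}
\prod_\beta(1-e^\beta)^{\Lie(f)(\beta)}=1-f .
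\end{equation}

For $h\ge2$, the imaginary roots of height $h$ form a nonempty $\sigma$-stable
segment with step $\eta$. Let $d_h\le h-1$ be their number. Then
\[
\chi_h=\sum_{\beta\in\cI,\ |\beta|=h}e^\beta
\]
is the character of a simple module $V_h$. Its highest weight $\omega_h$ is the
only $\beta\in\cI$ of height $h$ with $\beta+\eta\notin\cI$. If $h\le a$, then
$\omega_h=(h-1,1)$. By the Clebsch--Gordan rule, for $f$ symmetric and
$\kappa(\nu)\ge0$,
\begin{equation}\label{eq:CG}
(\chi_hf)\sch\nu=
\sum_{\substack{\beta\in\cI,\ |\beta|=h\\
\kappa(\nu-\beta)\ge|\kappa(\nu-\omega_h)|}}f\sch{\nu-\beta}.
\end{equation}
One of the points $\nu-\beta$ in this sum is $\nu-\omega_h$ or
$\sigma(\nu-\omega_h)$.

\section{The imaginary part of the denominator}\label{sec:denominator}

In this section we study the series
\[
\Xi=\prod_{\beta\in\cI}(1-e^\beta)^{\mult\beta}.
\]
It is supported on $\cI\cup\{0\}$, and $\Xi(w\nu)=\Xi(\nu)$ for all $w\in\Gamma$.
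By \eqref{eq:denominator},
\begin{align}\label{eq:Xi}
\Xi&=E\cdot\sigma E\cdot(\Theta+\sigma\Theta-1), &
E&=\prod_{j\ge0}(1-e^{r_j})^{-1}.
\end{align}

\subsection{Lacunary sequences}
A finite, possibly empty, sequence $\lambda$ of positive integers is
\emph{lacunary} if consecutive entries satisfy $\lambda_k>\gamma\lambda_{k+1}$.
Its weight is
$\wt\lambda=(\lambda_1+\lambda_3+\cdots,\ \lambda_2+\lambda_4+\cdots)$. Let
$E_0$, respectively $E_1$, be the sum of $e^{\wt\lambda}$ over the lacunary
sequences of even, respectively odd, length. The identity $E_0+E_1=E$ is due to
Bousquet-M\'elou and Eriksson \cite{BE}. We go through their bijection, since we
have to keep track of the parity.

\begin{lemma}\label{lem:lacunary}
$E_0=E\,\Theta$ and $E_1=E\,(1-\Theta)$.
\end{lemma}

\begin{proof}
Fix $l\ge0$ and $u_1,\dots,u_l\in\N$. Put $u_{l+1}=0$ and
\[
J_k=\{v\in\Z:\lceil\gamma u_{k+1}\rceil\le v\le\lfloor u_k/\gamma\rfloor\},
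\qquad 1\le k\le l .
\]
The lacunary sequences whose entries in odd, respectively even, positions are
$u_1,\dots,u_l$ are
\begin{align*}
\lambda&=(u_1,v_1,\dots,u_l,v_l), &
\widetilde\lambda&=(\lceil\gamma u_1\rceil+c,\,u_1,z_1,\dots,u_l,z_l),
\end{align*}
where $v_k,z_k\in J_k$, $c\in\N_0$, and a final zero is erased. Setting
$z_k=\min J_k+\max J_k-v_k$ we get a bijection
$(\lambda,c)\mapsto\widetilde\lambda$. Since
$\lceil\gamma u\rceil+\lfloor u/\gamma\rfloor=au$ for $u\in\N_0$, we have
$\wt\widetilde\lambda=\tau(\wt\lambda)+(c,0)$. Hence
\[
E_0+E_1=(1-x)^{-1}\,\tau(E_0+E_1).
\]
Next we ask $\lambda$ to have even length and $\widetilde\lambda$ to have odd
length. If $l>0$, this amounts to removing $0$ from $J_l$, which raises
$\min J_l$ by one; if $l=0$, it amounts to $c\ge1$. Thus the same construction
gives
\[
E_1=x(1-x)^{-1}\,\tau(E_0).
\]
These series are supported on the cone $\{m\ge n\ge0\}$. The map $\tau$ preserves
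this cone and multiplies heights there by at least $3/2$, so we can iterate. The
first equation gives $E_0+E_1=E$. By the second one, $f=E_0/E$ satisfies
$f=1-x\,\tau(f)$, whence $f=\Theta$.
\end{proof}

\subsection{Chains}
A \emph{chain} of length $l\ge0$ is a sequence $c=(\beta_1,\dots,\beta_l)$ of
imaginary roots $\beta_k=(i_k,j_k)\in\cI$ such that
\begin{align*}
i_k&>\gamma j_{k+1}, & j_k&>\gamma i_{k+1}, & 1&\le k<l .
\end{align*}
We set $\wt c=\beta_1+\dots+\beta_l$, and we let $G_l$ be the sum of $e^{\wt c}$
over the chains of length $l$. Thus $G_0=1$ and $G_1=\sum_{h\ge2}\chi_h$. The
ratio $\gamma$ also governs the Dyck paths counted in \cite{T}.

\begin{proposition}\label{pro:chains}
$\Xi=\sum_{l\ge0}(-1)^lG_l$.
\end{proposition}

\begin{proof}
By \eqref{eq:Xi} and Lemma \ref{lem:lacunary},
\[
\Xi=E_0\cdot\sigma E_0-E_1\cdot\sigma E_1
=\sum_{(\lambda,\lambda')}(-1)^{l}e^{\wt\lambda+\sigma\wt\lambda'},
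\]
where $\lambda,\lambda'$ are lacunary of lengths $l\equiv l' \pmod 2$. Extend
them by zeros, and call $k$ a \emph{crossing} if $\lambda_k>\gamma\lambda'_k$ or
$\lambda'_k>\gamma\lambda_k$. A pair without crossings has $l=l'$. Such pairs
correspond bijectively to chains, preserving the weight, through
$\beta_k=\sigma^{k-1}(\lambda_k,\lambda'_k)$.

The other pairs cancel by an exchange of tails, as in \cite{GV}. Let $k$ be the
first crossing, say $\lambda_k>\gamma\lambda'_k$; the other case is symmetric.
Then $l\ge k$ and $l'\ge k-1$. Set
\begin{align*}
\pi&=(\lambda_1,\dots,\lambda_k,\lambda'_k,\lambda'_{k+1},\dots), &
\pi'&=(\lambda'_1,\dots,\lambda'_{k-1},\lambda_{k+1},\lambda_{k+2},\dots).
\end{align*}
Clearly $\pi$ is lacunary. So is $\pi'$, since for $k>1$ we have
$\lambda'_{k-1}\ge\lambda_{k-1}/\gamma>\lambda_k>\gamma\lambda_{k+1}$. The pair
$(\pi,\pi')$ has the same weight as $(\lambda,\lambda')$. Its lengths are $l'+1$
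and $l-1$, so it has the opposite sign. Its first crossing is again $k$, with
$\pi_k>\gamma\pi'_k$, and the construction takes it back to
$(\lambda,\lambda')$.
\end{proof}

We regard the chains of length at least two as an error term, and set
\[
N=\Xi-1+G_1=\sum_{l\ge2}(-1)^lG_l .
\]
This series is $\Gamma$-invariant and supported on $\cI$. For a nonempty chain
$c$ with first term $\beta_1=(i,j)$ we define
\begin{equation}\label{eq:theta}
\theta(c)=|\wt c|+\lceil\gamma i\rceil+\lceil\gamma j\rceil>(1+\gamma)|\beta_1|.
\end{equation}
Let $t(h)$ be the number of nonempty chains with $\theta(c)\le h$, and let $p(g)$
be the number of nonempty chains with $|\beta_1|=g$.

\begin{lemma}\label{lem:error}
\begin{enumerate}
\item If $|\nu|,|\nu'|\le h$, then $N(\nu)-N(\nu')\le t(h)$.
\item We have $p(g)\le d_g$ if $g<2\gamma$, and
$p(g)\le d_g\,2^{\lfloor g/\gamma\rfloor-1}$ if $g>2\gamma$.
\end{enumerate}
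\end{lemma}

\begin{proof}
(1) A chain of length $l\ge2$ and weight $\nu$ is determined by its tail
$c=(\beta_2,\dots,\beta_l)$, and $\theta(c)\le|\nu|$. Hence $N(\nu)$ is at most
the number of chains of odd length with $\theta(c)\le h$, and $-N(\nu')$ is at
most the number of nonempty chains of even length with $\theta(c)\le h$.

(2) In a chain we have $|\beta_2|<|\beta_1|/\gamma$, so
\begin{equation}\label{eq:p}
p(g)\le d_g\Big(1+\sum_{2\le g'<g/\gamma}p(g')\Big).
\end{equation}
We claim that $p(g)\le2^{g-2}$. Indeed $p(2)=1$. For $g\ge3$, induction and
$\gamma>2$ give $p(g)\le(g-1)2^{\lfloor(g-1)/2\rfloor-1}\le2^{g-2}$, since
$g-1\le2^{\lceil(g-1)/2\rceil}$. Inserting the claim in \eqref{eq:p} we get (2).
\end{proof}

\subsection{Splitting off a free Lie algebra}\label{subsec:split}
We write $G_1=S+R$, where
\begin{align*}
S&=\sum_{h\equiv2,\dots,a}\chi_h, & R&=\sum_{h\equiv-1,0,1}\chi_h .
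\end{align*}
Here $h\ge2$ and the congruences are modulo $a+2$. Both series are positive. They
are also $\Gamma$-invariant, because
\[
|s(m,n)|=(a+2)n-(m+n)\equiv-(m+n)\pmod{a+2}.
\]
Set $P=(R-N)/(1-S)\in\Z[[x,y]]$. This series is symmetric and supported on $\cI$.
As $\Xi=1-S-R+N$, we have
\begin{align}\label{eq:P}
\Xi&=(1-S)(1-P), & P&=R-N+SP .
\end{align}
Our goal is to show that $P$ is positive.

\subsection{An example}
Let $a=3$. Then $S=\chi_2+\chi_3+\chi_7+\chi_8+\cdots$ and
$R=\chi_4+\chi_5+\chi_6+\chi_9+\cdots$. The lowest term of $N$ is $x^4y^4$, which
comes from the chain $((3,3),(1,1))$. Up to height $8$, \eqref{eq:P} gives
\[
P=[2,2]+[3,2]+[4,2]+[3,3]+2\,[4,3]+2\,[5,3]+[4,4]+\cdots .
\]
In height $8$, both $\Lie(S)$ and $\Lie(P)$ are equal to $2\,[5,3]+[4,4]$. We
recover the known values $\mult(4,4)=6$ and $\mult(5,3)=4$.

\section{Criteria}\label{sec:criteria}

The number $P\sch\nu$ is not constant along $\Gamma$-orbits, so we bound it on a
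whole orbit at once. For $\mu\in\cI$ we set
\[
D(\mu)=\inf\{P\sch\nu:\ \nu\in\Gamma\mu,\ \kappa(\nu)\ge0\}\in\Z\cup\{-\infty\},
\]
and we put $D(\mu)=0$ for $\mu\in\Z^2\setminus\cI$. Thus $D$ is
$\Gamma$-invariant, and $P\sch\nu\ge D(\nu)$ whenever $\kappa(\nu)\ge0$. In
particular, $P$ is positive if $D\ge0$ on $\cC$.

\subsection{A recursive inequality}
Let $\varepsilon(\mu)=1$ if $\mu$ is $(a-1,2)$ or $(a,2)$, and
$\varepsilon(\mu)=0$ otherwise.

\begin{proposition}\label{pro:recursion}
Let $\mu\in\cC$, and assume that $D(\mu')\ge0$ for all $\mu'\in\cC$ with
$|\mu'|<|\mu|$. Then
\begin{align}
\label{eq:rec-full}
D(\mu)&\ge\varepsilon(\mu)-t(|\mu|)
+\sum_{\substack{i,j\ge1,\ i+j\le a\\ i\le\kappa(\mu)+1}}D\big(\mu-(i,j)\big),
\\ \label{eq:rec-short}
D(\mu)&\ge-t(|\mu|)+\sum_{i=1}^{a-1}D\big(\mu-(i,1)\big),
\end{align}
and all the terms in these two sums are nonnegative.
\end{proposition}

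\begin{proof}
By Lemma \ref{lem:fold} (1), $D\ge0$ at every point of $\Z^2$ of height less than
$|\mu|$. This gives the last assertion.

Let $\nu\in\Gamma\mu$ with $\kappa(\nu)\ge0$. If $\nu=\mu$, set $w=1$; otherwise
take $w$ and $\ell$ as in Lemma \ref{lem:fold} (2). We bound the three terms in
\[
P\sch\nu=R\sch\nu-N\sch\nu+(SP)\sch\nu .
\]
The point $w(\nu+\eta)$ is $\mu+\eta$ or $\mu-\ell$, so its height is at most
$|\mu|$. As $N$ is $\Gamma$-invariant, Lemma \ref{lem:error} (1) gives
$N\sch\nu\le t(|\mu|)$.

Next, $R\sch\nu\ge0$. If $\varepsilon(\mu)=1$, then $R(\mu)=1$, and neither
$\mu+\eta$ nor $\mu-\ell$ is in $\cI$; hence $R\sch\nu=1$. Thus
$R\sch\nu\ge\varepsilon(\mu)$.

Finally, \eqref{eq:CG} expresses $(SP)\sch\nu$ as a sum of terms
$P\sch{\nu-\beta}$ with $\beta\in\cI$. Each of them is at least
$D(\mu-w\beta)\ge0$, since $w\beta\in\cI$. It remains to find, for each $(i,j)$
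as in \eqref{eq:rec-full}, a different term which is at least $D(\mu-(i,j))$.

$\diamondsuit$ Assume that $\nu=\mu$. For $h=i+j\le a$ we have
$\kappa(\omega_h)=i+j-2$. Hence $\beta=(i,j)$ appears in \eqref{eq:CG} if and
only if $\kappa(\mu)-i+j\ge i+j-2-\kappa(\mu)$, that is, $i\le\kappa(\mu)+1$.

$\diamondsuit$ Assume that $\nu\ne\mu$. Let $\beta=w^{-1}(i,j)\in\cI$ and
$h=|\beta|$. Then $\chi_h$ is a summand of $S$, because $S$ is
$\Gamma$-invariant. Also $w(\beta+\eta)=(i,j)-\ell$ has a negative coordinate, so
$\beta+\eta\notin\cI$. That is, $\beta=\omega_h$; in particular, different pairs
$(i,j)$ give different $h$. The sum \eqref{eq:CG} for this $h$ has a term at
$\nu-\beta$ or at $\sigma(\nu-\beta)$, and this term is at least
$D(\nu-\beta)=D(\mu-(i,j))$.

This proves \eqref{eq:rec-full}. To deduce \eqref{eq:rec-short} we keep one pair
of each height $i+1$, $1\le i\le a-1$. Let $k=\kappa(\mu)$. If $i\le k+1$, we keep
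$(i,1)$. Otherwise we keep $(k+1,i-k)$, and observe that
$\mu-(k+1,i-k)=\sigma(\mu-(i,1))$.
\end{proof}

\subsection{Propagation}
The next criterion says that it is enough to bound $D$ on $a$ consecutive
heights. For $H\in\N$ we set
\begin{equation}\label{eq:B}
B(H)=\sum_{j\ge1}\frac{t(H+aj)}{(a-1)^j}=\frac1{a-2}\sum_c(a-1)^{1-j(c)} .
\end{equation}
Here $c$ runs over the nonempty chains, and $j(c)$ is the least $j\ge1$ such that
$\theta(c)\le H+aj$.

\begin{proposition}\label{pro:propagation}
Let $H\ge2a$ and let $b\ge B(H)$ be a real number. Assume that every $\mu\in\cC$
with $|\mu|\le H$ satisfies $D(\mu)\ge0$, and that $D(\mu)\ge b$ when
$H-a<|\mu|\le H$. Then $D(\mu)\ge b$ for all $\mu\in\cC$ with $|\mu|>H$.
\end{proposition}

\begin{proof}
Set $B_l=B(H+al)$, $l\in\N_0$, and $\delta=b-B_0\ge0$. The sequence $B_l$ is
nondecreasing, and $B_l=(a-1)B_{l-1}-t(H+al)$. We prove by induction on $|\mu|$
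that
\[
D(\mu)\ge B_l+\delta\qquad\text{if }\mu\in\cC,\quad H+a(l-1)<|\mu|\le H+al .
\]
For $l=0$ this is the hypothesis. Let $l\ge1$. Then $|\mu|>2a$, so Lemma
\ref{lem:pred} applies and $H+a(l-2)<|\mu_i^+|<|\mu|$ for $1\le i\le a-1$. Hence
$D(\mu_i)\ge B_{l-1}+\delta$, and \eqref{eq:rec-short} gives
\[
D(\mu)\ge(a-1)(B_{l-1}+\delta)-t(H+al)\ge B_l+\delta .\qedhere
\]
\end{proof}

\section{Positivity}\label{sec:positivity}

In this section we apply the criteria to prove the following.

\begin{theorem}\label{thm:positive}
The series $P$ is positive. More precisely, let $\mu=(m,n)\in\cC$. Then
\begin{enumerate}
\item $D(\mu)\ge0$;
\item $D(\mu)\ge1$ if $m\ge a$ or $\mu=(a-1,2)$;
\item $D(\mu)\ge2$ if $|\mu|\ge2a+3$.
\end{enumerate}
\end{theorem}

The proof relies on four lemmas, which are given right after it.

\begin{proof}
If $a\ge4$, take $H=3a+2$, with $b=3$ for $a=4$ and $b=2$ for $a\ge5$. If $a=3$,
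take $H=23$ and $b=55$. By Lemmas \ref{lem:B4} and \ref{lem:B3}, $b\ge B(H)$. By
Lemmas \ref{lem:base4} and \ref{lem:base3}, the statements (1)--(3) hold for
$|\mu|\le H$, and $D(\mu)\ge b$ for $H-a<|\mu|\le H$. Hence $D(\mu)\ge b\ge2$ for
$|\mu|>H$, by Proposition \ref{pro:propagation}.
\end{proof}

\begin{corollary}\label{cor:free}
$\sum_{\beta\in\cI}\mult\beta\;e^\beta=\Lie(S)+\Lie(P)$.
\end{corollary}

\begin{proof}
This follows from \eqref{eq:witt} and \eqref{eq:P}, since a product
$\prod_{\beta}(1-e^\beta)^{c_\beta}$ determines its exponents.
\end{proof}

\subsection{The case $a\ge4$}

\begin{lemma}\label{lem:B4}
If $a\ge4$, then $B(3a+2)<6/(a-2)$.
\end{lemma}

\begin{proof}
Let $c$ be a chain with $|\beta_1|=g\ge3$. By \eqref{eq:theta},
\[
\theta(c)>(a+1-\gamma^{-1})g>ag+2=(3a+2)+a(g-3),
\]
so $j(c)\ge g-2$. By Lemma \ref{lem:error} (2), $p(g)\le g-1$ for $g\le7$, and
$p(g)\le(g-1)2^{g/3-1}\le\frac12(g-1)(\frac32)^g$ for $g\ge8$. Thus \eqref{eq:B}
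gives
\begin{align*}
(a-2)B(3a+2)&\le1+\sum_{g\ge3}p(g)\,3^{3-g}\\
&\le1+2+\frac33+\frac49+\frac5{27}+\frac6{81}
+\frac{27}2\sum_{g\ge8}\frac{g-1}{2^g}.
\end{align*}
The last series adds up to $1/16$, and the total is less than $6$.
\end{proof}

\begin{lemma}\label{lem:base4}
Let $a\ge4$. Then {\rm(1)--(3)} in Theorem \ref{thm:positive} hold for
$|\mu|\le3a+2$. If $a=4$, then $D(\mu)\ge3$ for all $\mu\in\cC$ with
$11\le|\mu|\le14$.
\end{lemma}

\begin{proof}
We have $\lceil\gamma\rceil=a$ and $\lceil2\gamma\rceil=2a$. So the chain
$((1,1))$ has $\theta=2a+2$, and every other nonempty chain has $\theta\ge3a+3$.
That is, $t(h)=0$ for $h\le2a+1$ and $t(h)=1$ for $2a+2\le h\le3a+2$. We argue by
induction on $|\mu|$, with Proposition \ref{pro:recursion} and the notation of
Lemma \ref{lem:pred}.

$\diamondsuit$ Assume that $|\mu|\le2a+1$. Then $D(\mu)\ge\varepsilon(\mu)$,
which gives (1), and also (2) for $n\le2$. Let $n\ge3$ and $m\ge a$.
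\begin{itemize}
\item If $m=a$, the pair $(1,n-2)$ in \eqref{eq:rec-full} gives
$D(\mu)\ge D(a-1,2)\ge1$.
\item If $m>a$ and $n=3$, then $m-a\le a/2$, and the term $i=m-a$ in
\eqref{eq:rec-short} gives $D(\mu)\ge D(a,2)\ge1$.
\item If $m>a$ and $n\ge4$, then the first coordinate of $\mu_1^+$ is at least
$a$ by Lemma \ref{lem:pred}, so $D(\mu)\ge D(\mu_1)\ge1$.
\end{itemize}

$\diamondsuit$ Assume that $2a+2\le|\mu|\le3a+2$. Then $m\ge a+1$, and $n\ge4$
because $|\mu|\le(\frac a2+1)n$. Let $1\le i\le\min\{3,|\mu|-2a\}$. Then
$|\mu_i|\ge2a-1$, so $\mu_i$ has a coordinate $\ge a$. By Lemma \ref{lem:pred},
the first coordinate of $\mu_i^+$ is at least $a$, and hence $D(\mu_i)\ge1$. Now
\eqref{eq:rec-short} gives $D(\mu)\ge1$ if $|\mu|=2a+2$, and $D(\mu)\ge2$
otherwise.

$\diamondsuit$ Finally, let $a=4$. There are four points of height $9$ or $10$ in
$\cC$, and by \eqref{eq:rec-full},
\begin{align*}
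D(5,4)&\ge D(4,3)+D(4,2), & D(5,5)&\ge D(4,4)+D(4,3)+D(4,2)-1,\\
D(6,3)&\ge D(4,2)+D(3,2), & D(6,4)&\ge D(5,3)+D(4,3)+D(4,2)-1 .
\end{align*}
Thus $D\ge2$ on $\cC$ in heights $9$ to $14$. Let $11\le|\mu|\le14$. We have seen
that $D(\mu_i)\ge1$ for $i=1,2,3$, so it is enough to find one $i$ with
$|\mu_i^+|\ge9$. If $|\mu|\ge13$, any $i$ works by Lemma \ref{lem:pred}. For
$(6,5)$, $(7,4)$, $(6,6)$ and $(7,5)$ we take $i=1$, and for $(8,4)$ we take
$i=2$.
\end{proof}

\subsection{The case $a=3$}
Here $\gamma=\frac12(3+\sqrt5)=2.618\dots$

\begin{lemma}\label{lem:B3}
If $a=3$, then $B(23)<50$.
\end{lemma}

\begin{proof}
The first coordinates of the imaginary roots of height $g$ lie in an open
interval of length $g(\gamma-1)/(\gamma+1)=g/\sqrt5$, so $d_g\le\lceil g/2\rceil$.
By Lemma \ref{lem:error} (2),
\[
\sum_{g\le7}p(g)\le1+2+2+3+6+8=22,
\]
and $p(g)\le(g+1)\,2^{0.39g-2}$ for $g\ge8$. A chain with $|\beta_1|=g$
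contributes $2^{1-j(c)}$ to \eqref{eq:B}. This is at most $1$, and also at most
$2^{(26-\theta(c))/3}\le2^{26/3-1.2g}$, by \eqref{eq:theta}. As $2^{-0.81}<4/7$,
\[
B(23)\le22+2^{20/3}\sum_{g\ge8}(g+1)\Big(\frac47\Big)^g
=22+2^{20/3}\cdot\frac{217}9\cdot\Big(\frac47\Big)^8<50 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:base3}
Let $a=3$. Then {\rm(1)--(3)} in Theorem \ref{thm:positive} hold for
$|\mu|\le23$, and $D(\mu)\ge55$ for all $\mu\in\cC$ with $21\le|\mu|\le23$.
\end{lemma}

\begin{proof}
The values of $u+\lceil\gamma u\rceil$ for $u=1,\dots,5$ are $4,8,11,15,19$. In a
chain of length at least two, both coordinates of $\beta_1$ are at least $3$, so
$\theta\ge24$. Hence the nonempty chains with $\theta\le23$ consist of a single
root. Up to $\sigma$, this root is $(1,1)$, $(2,1)$, $(2,2)$, $(3,2)$, $(3,3)$ or
$(4,2)$, with $\theta=8,12,16,19,22,23$ respectively. Therefore:
\begin{center}
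\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$h$ & $\le7$ & 8--11 & 12--15 & 16--18 & 19--21 & 22 & 23\\
\hline
$t(h)$ & 0 & 1 & 3 & 4 & 6 & 7 & 9\\
\hline
\end{tabular}
\end{center}
The inequality \eqref{eq:rec-full} becomes
\begin{multline*}
D(m,n)\ge\varepsilon(m,n)-t(m+n)\\ +D(m-1,n-1)+D(m-1,n-2)+D(m-2,n-1),
\end{multline*}
where the last term is omitted if $m=n$. We apply it in order of increasing
height, folding the points on the right by $D(m,n)=D(3n-m,n)=D(n,m)$. For
instance,
\begin{align*}
D(9,6)&\ge-3+D(8,5)+D(8,4)+D(7,5)\\
&=-3+D(7,5)+D(4,4)+D(7,5)\ge-3+4+1+4=6 .
\end{align*}
Table \ref{table} shows the resulting bounds for all $\mu\in\cC$ with
$|\mu|\le23$. They are nonnegative, so Proposition \ref{pro:recursion} does apply
at each step.
\begin{table}[H]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|}
\hline
$n$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11\\
\hline\hline
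$m=n$   & 0 & 1 & 1 & 1 & 2 & 2 & 4  & 7  & 13 & 26  & 55\\ \hline
$m=n+1$ &   & 1 & 2 & 3 & 5 & 7 & 10 & 19 & 36 & 71  & 145\\ \hline
$m=n+2$ &   &   &   & 3 & 4 & 9 & 16 & 28 & 57 & 121 & \\ \hline
$m=n+3$ &   &   &   &   &   & 6 & 16 & 35 & 73 & 154 & \\ \hline
$m=n+4$ &   &   &   &   &   &   &    & 33 & 77 &     & \\ \hline
\end{tabular}
\caption{Lower bounds for $D(m,n)$ when $a=3$}
\label{table}
\end{table}
\noindent All the assertions can be read from the table.
\end{proof}

\section{Roots of the same height}\label{sec:height}

We can now answer Question \ref{question}.

\begin{theorem}\label{thm:main}
Let $a\ge3$ and let $\nu\in\N_0^2$ be nonzero, with $\kappa(\nu)\ge0$. Then, in
$\cH(a)$,
\[
\mult\nu\ge\mult(\nu+\eta).
\]
The inequality is strict if and only if $\nu$ is a root different from $(2,2)$.
\end{theorem}

\begin{proof}
If $Q(\nu)\le-1$, then $\nu+\eta$ is not a root, by \eqref{eq:Q-eta}. This settles
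the cases in which $\nu$ is a real root or is not a root. Also,
$\mult(2,2)=\mult(3,1)=1$, since both are roots and the free Lie algebra has
dimension one in these degrees.

So let $\nu\in\cI$, $\nu\ne(2,2)$, and set $\mu=\nu^+=(m,n)$. Let
$M=\sum_{\beta\in\cI}\mult\beta\;e^\beta$. By Corollary \ref{cor:free},
\begin{equation}\label{eq:M}
M\sch\nu\ge\Lie(S)\sch\nu+D(\mu),
\end{equation}
and both summands are nonnegative.

Assume first that $\nu+\eta$ is not a real root. We have to show that
$M\sch\nu\ge1$. If $m\ge a$, this follows from \eqref{eq:M} and Theorem
\ref{thm:positive} (2). If $m<a$ and $\nu=\mu$, it follows from \eqref{eq:M} and
Lemma \ref{lem:small} below. If $m<a$ and $\nu\ne\mu$, take $\ell$ as in Lemma
\ref{lem:fold} (2). Then $\mu-\ell\notin\cI$, so
$M\sch\nu=M(\mu)-M(\mu-\ell)=\mult\mu\ge1$.

Assume now that $\nu+\eta$ is a real root. As $\kappa(\nu+\eta)\ge2$, it is $r_j$
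for some $j\ge1$. We have to show that $M\sch\nu\ge2$. If $j=1$, then
$\nu=(a-1,2)$, and both summands in \eqref{eq:M} are positive, by Lemma
\ref{lem:small} and Theorem \ref{thm:positive} (2). If $j\ge2$, then
$\kappa(r_j)\ge\kappa(r_2)=a^2-a-1$, and \eqref{eq:Q-eta} gives
\begin{align*}
Q(\mu)=Q(\nu)&=(a+2)(\kappa(r_j)-1)-1\\
&\ge(a-2)(a+1)(a+2)-1>(a-2)(a+1)^2 .
\end{align*}
Hence $|\mu|>2a+2$ by \eqref{eq:Q}, and $D(\mu)\ge2$ by Theorem
\ref{thm:positive} (3).
\end{proof}

\begin{lemma}\label{lem:small}
If $1\le n\le m<a$ and $(m,n)\ne(2,2)$, then $\Lie(S)\sch{m,n}\ge1$.
\end{lemma}

\begin{proof}
The module with character $S$ contains $V_2\oplus\dots\oplus V_a$, and $V_h$ has
highest weight $(h-1,1)$ for $h\le a$. For $h\ne h'$ in this range, the free Lie
algebra contains $V_h$, $V_h\otimes V_{h'}$, $\Lambda^2V_h$ and
$V_h\otimes V_{h'}\otimes V_{h'}$. The highest weight $(m,n)$ occurs in $V_{m+1}$
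if $n=1$, in $V_m\otimes V_n$ if $m>n\ge2$, in $\Lambda^2V_3$ if $m=n=3$, and in
$V_2\otimes V_{m-1}\otimes V_{m-1}$ if $m=n\ge4$.
\end{proof}

We close with two consequences. Let $L(\rho)$ be the simple $\cH(a)$-module whose
highest weight is the Weyl vector.

\begin{corollary}\label{cor:kostant}
Let $\nu\in\N_0^2$ with $\kappa(\nu)\ge0$. Then
\begin{align*}
\dim U(\n_+)_\nu&\ge\dim U(\n_+)_{\nu+\eta}, &
\dim L(\rho)_{\rho-\nu}&\ge\dim L(\rho)_{\rho-\nu-\eta}.
\end{align*}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} there is a $\GL_2$-module $X$ with the same character
as $\n_+$. By the PBW theorem and the Weyl--Kac formula, the two generating
series are $\prod_{\beta>0}(1-e^\beta)^{-\mult\beta}$ and
$\prod_{\beta>0}(1+e^\beta)^{\mult\beta}$. These are the characters of the
symmetric and the exterior algebra of $X$, so they are positive.
\end{proof}

\begin{thebibliography}{CFL}

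\bibitem[BM]{BM} S. Berman, R. V. Moody, \emph{Lie algebra multiplicities}.
Proc. Amer. Math. Soc. \textbf{76} (1979), 223--228.

\bibitem[BE]{BE} M. Bousquet-M\'elou, K. Eriksson,
\emph{Lecture hall partitions II}. Ramanujan J. \textbf{1} (1997), 165--185.

\bibitem[CFL]{CFL} L. Carbone, W. Freyn, K.-H. Lee,
\emph{Dimensions of imaginary root spaces of hyperbolic Kac--Moody algebras}.
Contemp. Math. \textbf{623} (2014), 23--40.

\bibitem[GV]{GV} I. Gessel, G. Viennot,
\emph{Binomial determinants, paths, and hook length formulae}.
Adv. Math. \textbf{58} (1985), 300--321.

\bibitem[GS]{GS} E. S. Golod, I. R. Shafarevich, \emph{On the class field tower}.
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.

\bibitem[K]{K} V. Kac, \emph{Infinite-dimensional Lie algebras}, third edition.
Cambridge Univ. Press (1990).

\bibitem[KLL]{KLL} S.-J. Kang, K.-H. Lee, K. Lee,
\emph{A combinatorial approach to root multiplicities of rank 2 hyperbolic
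Kac--Moody algebras}. Comm. Algebra \textbf{45} (2017), 4785--4800.

\bibitem[KM]{KM} S.-J. Kang, D. J. Melville,
\emph{Rank 2 symmetric hyperbolic Kac--Moody algebras}.
Nagoya Math. J. \textbf{140} (1995), 41--75.

\bibitem[Kl]{Kl} A. A. Klyachko, \emph{Lie elements in the tensor algebra}.
Siberian Math. J. \textbf{15} (1974), 914--920.

\bibitem[L]{L} G. B. Legros, \emph{A proof of Frenkel's bound for the hyperbolic
Kac--Moody Lie algebra $A_1^{++}$}, \texttt{arXiv:2609.35325}.

\bibitem[R]{R} C. Reutenauer, \emph{Free Lie algebras}.
Oxford Univ. Press (1993).

\bibitem[T]{T} P. Tingley, \emph{A quiver variety approach to root
multiplicities}. Algebr. Comb. \textbf{4} (2021), 163--174.

\end{thebibliography}

\end{document}
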